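\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pp}{\mathbb P}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Vv}{\mathcal V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}

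\begin{document}

\title[Albanese morphisms of relative dimension one]{Nef anticanonical divisors and Albanese morphisms of relative dimension one: a short proof of the structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Li and Zhang described the smooth projective varieties $X$ in characteristic $p>0$ for which $-K_X$ is nef and numerically nontrivial and the Albanese morphism has relative dimension one. We give a short proof of their theorem. It needs no canonical bundle formula, $F$-singularities or generic vanishing, and it does not assume resolution of singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec: intro}

The Albanese morphism of a complex projective manifold with nef anticanonical divisor is a locally trivial fibration. This was shown in \cite{Kaw85} when $K_X\equiv 0$ and in \cite{Cao19} in general.

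In characteristic $p$ the fibers may be singular, or even non-reduced. The Albanese morphism is still surjective \cite{EP23}, and it is isotrivial if its geometric generic fiber is strongly $F$-regular \cite{Eji23, Zha26}. In relative dimension one, Chen, Wang and Zhang proved that it is a fibration and settled the case $K_X\equiv 0$ \cite{CWZ23, CWZ24}. The case $K_X\not\equiv 0$ is due to Gao, Li and Zhang \cite{GLZ25}. Recently, Fan and Zhang \cite{FZ26} deduced from the positivity theorem of \cite{Eji23} that, in any relative dimension, the Albanese morphism becomes Zariski locally trivial after an isogeny. Their theorem does not bound the degree of the isogeny or describe the fiber.

This note gives a direct proof of the main results of \cite{GLZ25}. The hypotheses are theirs, except that resolution of singularities is not assumed.

\medskip
\begin{quotation}
\noindent{\bf (Setting $\dagger$)} The field $k$ is algebraically closed of characteristic $p>0$, and $X$ is a smooth projective $k$-variety such that
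\begin{enumerate}
\item $-K_X$ is nef and $K_X\not\equiv 0$;
\item the Albanese morphism $f\colon X\to A$ satisfies $\dim f(X)=\dim X-1$.
\end{enumerate}
\end{quotation}
\medskip

\begin{theorem}[Theorem \ref{thm: sep}]\label{thm: 1}
Suppose that $f$ is separable in {\bf (Setting $\dagger$)}. Then $X\times_AB\cong\Pp_B(\Gg)$ for an isogeny $B\to A$ of degree at most $2$ and a numerically flat bundle $\Gg$ of rank $2$ on $B$. Moreover, $h^0(X,-2K_X)>0$.
\end{theorem}

\begin{theorem}[Theorem \ref{thm: insep} \& Theorem \ref{thm: formula}]\label{thm: 2}
Suppose that $f$ is inseparable in {\bf (Setting $\dagger$)}. Then $p=2$, and there is a purely inseparable isogeny $A'\to A$ of degree $4$ with the following properties.
\begin{enumerate}
\item[(i)] The scheme $X\times_AA'$ is non-reduced, and $(X\times_AA')_\red^\nu\cong A'\times\Pp^1$.
\item[(ii)] We have $X\cong(A'\times\Pp^1)/\Ff$ for a smooth rank one foliation $\Ff\cong h^*\Oo_{\Pp^1}(-1)$, where $h$ is the second projection. The possible $\Ff$ are given by formula \eqref{eq: formula}.
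\item[(iii)] We have $h^0(X,-2K_X)>0$.
\end{enumerate}
\end{theorem}

We keep two ideas of \cite{GLZ25}. In the separable case, $B$ comes from a divisor numerically equivalent to $-K_X$. In the inseparable case, a pencil splits the Frobenius base change of $X$. As there, sections of $-2K_X$ are obtained as norms. The simplifications are as follows.
\begin{itemize}
\item The genus of the generic fiber is found by one application of bend-and-break (Lemma \ref{lem: bb}). This replaces the canonical bundle formulas of \cite{CWZ23}.
\item The separable case rests on the equality $K_{S/C}^2=0$ for a $\Pp^1$-bundle $S$ over a curve $C$. It shows both that $f$ is smooth and that $f_*\omega_X^{-1}$ is numerically flat. This replaces the isotriviality theorem of \cite{Eji23}, the nonvanishing theorem of \cite{CWZ24} and the computation of Frobenius traces on conics.
\item In the inseparable case, $A'$ is read off from a Lie bracket. Neither a nonvanishing theorem nor the classification of wild conics is needed, and one identity replaces the case-by-case determination of $\Ff$.
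\item That $f$ is a fibration onto $A$ is a by-product, so the main theorems of \cite{EP23, CWZ23} are not used.
\end{itemize}
Beyond standard material, the only theorem we quote is Langer's description of numerically flat bundles on abelian varieties. It is already an ingredient of \cite{Eji23}, and hence of \cite{GLZ25} and \cite{FZ26}.

The paper is arranged as follows. Section \ref{sec: pre} states the facts that we quote. Section \ref{sec: aux} proves the auxiliary results and indicates their origins. Sections \ref{sec: sep} and \ref{sec: insep} treat the separable and the inseparable case.

\section{Preliminary}\label{sec: pre}

\subsection{Notation and convention}\label{sec: notation}
Varieties are integral, and $T^\nu$ is the normalization of $T$. A morphism $a\colon W\to A$ is \emph{separable} if $k(W)$ is separable over $k(a(W))$. By its \emph{generic fiber} we mean that of $W\to Z$, where $W\to Z\to A$ is the Stein factorization. We write $\deg_\eta$ for the degree over $k(Z)$ on this fiber when it is a curve. A prime divisor is \emph{horizontal} if it dominates $Z$, and \emph{vertical} otherwise.

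If $\dim X=1$ in {\bf (Setting $\dagger$)}, then $X=\Pp^1$ and there is nothing to prove. So we assume $n=\dim X\ge2$. We use the following standard facts.
\begin{enumerate}
\item[(a)] A normal, finite, purely inseparable cover of a $\Qq$-factorial variety is $\Qq$-factorial.
\item[(b)] Let $\mu\colon Y\to P$ be proper and birational, with $Y$ normal and $P$ smooth. Then $K_{Y/P}$ is effective, and it is zero only if $\mu$ is an isomorphism.
\item[(c)] (Hodge index theorem.) Let $L$ be ample on a normal projective $n$-fold, and let $D,M$ be numerically nontrivial $\Qq$-Cartier divisors. Suppose that $D^2L^{n-2}\ge0$, $M^2L^{n-2}\ge0$ and $DML^{n-2}=0$. Then $D$ and $M$ are numerically proportional.
\item[(d)] Let $\pi$ be a finite surjection of degree $m$ between normal varieties, and let $\Ll$ be a line bundle. The norm of a nonzero section of $\pi^*\Ll$ is a nonzero section of $\Ll^m$.
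\end{enumerate}

\subsection{Foliations}
A \emph{foliation} on a normal variety $Y$ is a saturated subsheaf $\Ff\subset\Tt_Y$ closed under brackets and $p$-th powers. For smooth $Y$, it is called \emph{smooth} if it is a subbundle. The functions killed by $\Ff$ define a finite morphism $\pi\colon Y\to Y/\Ff$ of degree $p^{\rank\Ff}$. Every finite purely inseparable morphism of height at most one onto a normal variety is of this form, and
\begin{equation}\label{eq: can}
\pi^*K_{Y/\Ff}\sim K_Y-(p-1)\det\Ff;
\end{equation}
see \cite{Eke87} and \cite[Proposition 2.10]{PW22}.

Invariant vector fields on an abelian variety $B$ commute. Hence a subspace $\fg\subset\Lie B$ closed under $p$-th powers spans a foliation. The quotient $B\to B/\fg$ is an isogeny, and its differential has kernel $\fg$.

\subsection{Adjunction formula}
\begin{theorem}[{\cite[Definition 4.2 and Proposition 4.5]{Kol13}}]\label{thm: adj}
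Let $T$ be a prime divisor on a normal variety $Y$. Let $G\ge0$ be a $\Qq$-divisor not containing $T$, with $K_Y+T+G$ $\Qq$-Cartier. Then
\[
(K_Y+T+G)|_{T^\nu}\sim_\Qq K_{T^\nu}+\Theta
\]
for a $\Qq$-divisor $\Theta\ge0$ which equals $G|_T$ where $Y$ and $T$ are smooth. If $G$ is $\Qq$-Cartier, then $\Theta\ge G|_{T^\nu}$.
\end{theorem}

\subsection{Numerically flat vector bundles}
A vector bundle is \emph{numerically flat} if it and its dual are nef. Equivalently, it is nef and its determinant is numerically trivial.

\begin{theorem}[{\cite[\S6]{Lan12}; see also \cite[Theorem 5.4]{Eji23}}]\label{thm: langer}
The numerically flat bundles on an abelian variety $A$ are exactly the iterated extensions of line bundles in $\Pic^0(A)$.
\end{theorem}

\subsection{Curves}\label{sec: curves}
Let $C$ be a regular projective curve over the field $K=H^0(C,\Oo_C)$, with $\deg K_C<0$. Then $h^1(\Oo_C)=h^0(K_C)=0$, so $\deg K_C=-2$. If $K(C)/K$ is separable, then $C$ is geometrically integral of arithmetic genus zero, and so $C_{\overline K}\cong\Pp^1_{\overline K}$.

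We also need Mori's dimension estimate.

\begin{theorem}[{\cite{Mor79}; see \cite[Chapter 2]{Deb01}}]\label{thm: mori}
Let $u\colon C\to X$ be a morphism from a smooth projective $k$-curve of genus $g$ to a smooth projective $n$-fold, and let $c\in C$. The scheme of morphisms $C\to X$ sending $c$ to $u(c)$ has dimension at least $\deg u^*(-K_X)-ng$ at $u$.
\end{theorem}

\section{Some auxiliary results}\label{sec: aux}

\subsection{The generic fiber}
The first lemma is Mori's bend-and-break argument \cite{Mor79}, run over a fixed curve in $A$.

\begin{lemma}\label{lem: bb}
In {\bf (Setting $\dagger$)} we have $\deg_\eta K_X<0$.
\end{lemma}

\begin{proof}
Put $D=-K_X$ and suppose that $\deg_\eta D=0$. Being nef, $D$ is then numerically trivial on every fiber over some dense open set $U\subset f(X)$.

Let $L$ be ample on $X$. Since $D$ is nef and $D\not\equiv0$, we have $DL^{n-1}>0$. Composing a general complete intersection curve with a power of Frobenius, we get a smooth projective curve $C$ of genus $g$ and a morphism $u\colon C\to X$ such that $\deg u^*D>ng$ and $f(u(C))$ meets $U$. Among all morphisms from $C$ with these two properties, choose $u$ with $\deg u^*L$ minimal.

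Fix $c\in C$. By Theorem \ref{thm: mori}, $u$ moves in a nonconstant one-parameter family fixing $u(c)$. This gives a rational map $\phi\colon C\times R\dashrightarrow X$ which contracts $\{c\}\times R$, where $R$ is a smooth projective curve. By the rigidity lemma, $\phi$ is not a morphism. On the other hand, $f\circ\phi$ is a morphism because $A$ is abelian. The rigidity lemma therefore gives $f\circ\phi=f\circ u\circ\mathrm{pr}_1$.

Resolve $\phi$ by point blow-ups to a morphism $\psi\colon\Sigma\to X$. Some fiber of $\Sigma\to R$ has the form $C'+E$, where $C'\cong C$ and $E\ge0$ is exceptional with $\psi^*L\cdot E>0$. A general fiber of $\Sigma\to C$ is mapped into a fiber of $f$ over $U$, so $\psi^*D$ has degree zero on it. By nefness, $\psi^*D$ has degree zero on every component of every fiber of $\Sigma\to C$. In particular $\psi^*D\cdot E=0$. Thus $u'=\psi|_{C'}$ satisfies
\[
f\circ u'=f\circ u,\qquad \deg u'^*D=\deg u^*D,\qquad \deg u'^*L<\deg u^*L,
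\]
contrary to the choice of $u$.
\end{proof}

\subsection{Ruled surfaces}
Restricting to curves in the base is a classical way to use the nefness of $-K_X$; compare \cite{PS98, CH17}. We need the following form.

\begin{lemma}\label{lem: ruled}
Let $S\to C$ be a morphism from a normal projective surface to a smooth projective curve, with general fiber $\Pp^1$. Let $\Theta\ge0$ be a vertical $\Qq$-divisor such that $-(K_{S/C}+\Theta)$ is $\Qq$-Cartier and nef. Then $\Theta=0$ and $S$ is a $\Pp^1$-bundle over $C$.
\end{lemma}

\begin{proof}
On the minimal resolution, $K_{S/C}+\Theta$ pulls back to a divisor of the same form, by the negativity lemma. If the minimal resolution is a $\Pp^1$-bundle, then it equals $S$. So we may assume that $S$ is smooth.

Let $\mu\colon S\to S_0$ be a contraction to a $\Pp^1$-bundle, with fiber $F$. Then $\mu_*\Theta\equiv mF$ with $m\ge0$, and
\[
K_{S/C}+\Theta=\mu^*(K_{S_0/C}+\mu_*\Theta)+E
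\]
with $E$ exceptional. As $K_{S_0/C}^2=0$, squaring gives $0\le-4m+E^2$. Hence $m=0$ and $E=0$, that is, $K_{S/S_0}+\Theta=0$. Both summands are effective, so both vanish.
\end{proof}

\subsection{Frobenius base change}\label{sec: frob}
Let $a\colon W\to A$ be a morphism from a normal projective variety to an abelian variety. Let $\cdots\to A_2\to A_1\to A_0=A$ be the tower of $k$-linear Frobenius isogenies. Put
\[
W_e=(W\times_AA_e)^\nu_\red,\qquad \pi_e\colon W_e\to W,\qquad a_e\colon W_e\to A_e.
\]
If $K=k(a(W))$, then $k(W_e)=k(W)K^{1/p^e}$. Thus $W_{e-1}=W_e/\Ff_e$ for a foliation $\Ff_e$. The map
\[
da_e\colon\Ff_e\to\Lie A_e\otimes\Oo_{W_e}
\]
is injective, because a derivation killing $k(W)$ and $K^{1/p^e}$ is zero. Its maximal minors are sections of $(\det\Ff_e)^\vee$, so $-\det\Ff_e\sim N_e$ for some $N_e\ge0$. Now \eqref{eq: can} gives
\begin{equation}\label{eq: tower}
\pi_e^*K_W\sim K_{W_e}+\Delta_e,\qquad \Delta_e=(p-1)\sum_{i=1}^e N_i|_{W_e}\ge0.
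\end{equation}
Moreover, $a_e$ is separable for $e\gg0$. Indeed, a finitely generated extension of $K$ becomes separable after taking the compositum with a large enough finite purely inseparable extension of $K$.

This tower is used in \cite[\S4]{EP23}. The next lemma is modeled on \cite[Proposition 1.4]{HPZ19} and \cite[Theorem 1.1]{JW21}.

\begin{lemma}\label{lem: moves}
Suppose that $a$ is the Albanese morphism of $W$, and that it is not both surjective and separable. Then the generic image of $\Ff_1$ in $\Lie A_1\otimes k(W_1)$ is not defined over $k$. Consequently $h^0(W_e,\Delta_e)\ge2$ for all $e\ge1$.
\end{lemma}

\begin{proof}
Suppose that the image is $\fg\otimes k(W_1)$ for a subspace $\fg\subset\Lie A_1$. For $v\in\fg$, there is a rational section $\delta$ of $\Ff_1$ with $\delta\circ a_1^*=a_1^*\circ v$. Then $\delta^p\circ a_1^*=a_1^*\circ v^p$, so $v^p\in\fg$.

The morphism $W_1\to A_1/\fg$ descends to $W=W_1/\Ff_1$. Hence $a$ factors through the isogeny $A_1/\fg\to A$. By the universal property of $a$, this isogeny has a section, so it is an isomorphism and $\fg=\Lie A_1$. Therefore
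\[
p^{\dim A}=[k(W)K^{1/p}:k(W)]\le[K^{1/p}:K]=p^{\dim a(W)}.
\]
So $a$ is surjective, and $k(W)$ is linearly disjoint from $K^{1/p}$ over $K$. Thus $a$ is also separable, a contradiction.

The maximal minors of $da_1$ are the Pl\"ucker coordinates of the image. They are therefore not all proportional over $k$, and $h^0(W_1,N_1)\ge2$.
\end{proof}

This gives a quick proof of a characterization of abelian varieties due to Ejiri and Patakfalvi \cite[Proposition 3.2]{EP23}.

\begin{corollary}\label{cor: abelian}
Let $W$ be a normal projective variety with a generically finite morphism to an abelian variety. Let $\Theta\ge0$ be a $\Qq$-divisor such that $-(K_W+\Theta)$ is $\Qq$-Cartier and nef. Then $W$ is an abelian variety and $\Theta=0$.
\end{corollary}

\begin{proof}
The Albanese morphism $a\colon W\to A$ is generically finite. For $e\gg0$ the morphism $a_e$ is generically unramified, so a wedge product of invariant $1$-forms gives a nonzero section of $K_{W_e}$. An effective divisor whose negative is nef is zero. Hence \eqref{eq: tower} forces $\Delta_e=0$, and $a$ is surjective and separable by Lemma \ref{lem: moves}.

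Now $K_W$ is linearly equivalent to the ramification divisor of $a$, so this divisor and $\Theta$ both vanish. In the Stein factorization $W\to Z\to A$, the morphism $Z\to A$ is then \'etale, by purity of the branch locus. Hence $Z$ is abelian \cite[\S18]{Mum70}, and $W\cong Z$ by \S\ref{sec: notation}(b).
\end{proof}

\subsection{A splitting criterion}
Step 1 below is a variant of the semiampleness criterion of \cite{CWZ23} that is quoted in \cite[\S3.3]{GLZ25}.

\begin{proposition}\label{prop: split}
Let $Y$ be a normal $\Qq$-factorial projective variety of dimension $n\ge2$. Let $Y\xrightarrow{g}Z\to A$ be the Stein factorization of a morphism to an abelian variety, with $\dim Z=n-1$. Let $\Delta\ge0$ be a Weil divisor with $h^0(Y,\Delta)\ge2$. Suppose that $D=-(K_Y+\Delta)$ is nef and $\deg_\eta D>0$.

Then $Z$ is an abelian variety, $Y\cong Z\times\Pp^1$ over $Z$, and $\Delta$ is a fiber of the projection to $\Pp^1$.
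\end{proposition}

\begin{proof}
By \S\ref{sec: curves} we have $\deg_\eta K_Y=-2$, so $\deg_\eta\Delta$ is $0$ or $1$.

\medskip
\noindent\emph{Step 1. The proposition holds if $\deg_\eta\Delta=1$.}
Each member of $|\Delta|$ has exactly one horizontal component $T$, which has coefficient one and is birational to $Z$. By Theorem \ref{thm: adj} and Corollary \ref{cor: abelian},
\begin{equation}\label{eq: T}
T^\nu\text{ is abelian},\qquad D|_T\equiv0,\qquad T\text{ meets no other component of that member}.
\end{equation}
A generically finite morphism between abelian varieties is finite. Hence $T^\nu\to Z$ is finite and birational, and $Z\cong T^\nu$ is abelian.

Take a pencil $\{M_t+G\}_{t\in\Pp^1}$ in $|\Delta|$, with fixed part $G$. The divisors $M_t$ cover $Y$. So $G$ is vertical, since otherwise some $M_t$ would meet the horizontal component of $G$, contrary to \eqref{eq: T}. Thus $\deg_\eta M_t=1$, and $g$ and the pencil define a birational map $\mu\colon Y\dashrightarrow Z\times\Pp^1$. In particular, a general member $M=M_t$ is a prime divisor.

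Let $L$ be ample. We have $D^2L^{n-2}\ge0$ and $M^2L^{n-2}\ge0$, while $DML^{n-2}=0$ by \eqref{eq: T}. Since $\deg_\eta D=\deg_\eta M=1$, the Hodge index theorem gives $D\equiv M$. Hence $M^2L^{n-2}=0$. As $Y$ is $\Qq$-factorial, two general members $M_t$ are then disjoint, and $\mu$ is a morphism. With $E=K_{Y/(Z\times\Pp^1)}\ge0$ we have $K_Y\sim-2M+E$, so
\[
M\equiv D\sim M-E-G.
\]
Therefore $E=G=0$, and $\mu$ is an isomorphism by \S\ref{sec: notation}(b).

\medskip
\noindent\emph{Step 2. The divisor $\Delta$ is not vertical.}
Suppose that it is. By \eqref{eq: tower} and \S\ref{sec: notation}(a), the pair $(Y_e,\Delta_e+\pi_e^*\Delta)$ satisfies the hypotheses of the proposition. Its boundary has a vertical component, so by Step 1 it has no horizontal one. Replacing $(Y,\Delta)$ by this pair for $e\gg0$, we may assume that $Y\to A$ is separable. Then $Z\to A$ is generically unramified, so we may take $K_Z\ge0$. Also, by \S\ref{sec: curves}, $g$ is smooth with fibers $\Pp^1$ over a smooth dense open set $U\subset Z$. Since $\Delta$ moves, we may assume that it meets $g^{-1}(U)$.

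Let $H_1,\dots,H_{n-2}$ be general very ample divisors on $Z$. They cut out a smooth curve $C$ in the smooth locus of $Z$, with $K_C\sim(K_Z+\sum H_i)|_C$. Let $S$ be the normalization of the closure of $g^{-1}(C\cap U)$. Applying Theorem \ref{thm: adj} once for each $H_i$, we get
\[
\Bigl(K_Y+\Delta+\sum g^*H_i\Bigr)\Big|_S\sim_\Qq K_S+\Theta,
\]
where $\Theta\ge0$ agrees with $\Delta|_S$ over $U$. So $\Theta$ is vertical and nonzero. But
\[
-D|_S\sim_\Qq K_{S/C}+\Theta+g^*(K_Z|_C),
\]
which contradicts Lemma \ref{lem: ruled}.
\end{proof}

\section{Albanese morphisms with geometrically reduced fibers}\label{sec: sep}

\subsection{Setting}\label{sec: setting sep}
Let $X$ be as in {\bf (Setting $\dagger$)}, and assume that $f$ is surjective and separable. Put $d=\dim A=n-1$. By Lemma \ref{lem: bb} and \S\ref{sec: curves}, there is a dense open set $U\subset A$ over which $f$ is smooth and each connected component of a fiber is $\Pp^1$.

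\subsection{Smoothness of the Albanese morphism}
We do not yet know that $f$ is equidimensional, so its base change to a curve may have excess components. The standard comparison map between a dualizing sheaf and a Koszul complex allows for them.

\begin{proposition}\label{prop: smooth}
The morphism $f$ is smooth, and its closed fibers are isomorphic to $\Pp^1$.
\end{proposition}

\begin{proof}
Let $x\in X$ be a closed point. Choose a smooth projective curve $C$ and a morphism $u\colon C\to X$ whose image contains $x$ and meets $f^{-1}(U)$. Put $W=X\times_AC$, and let $S\subset W$ be the reduced irreducible component containing the graph of $u$. Over $U$, the surface $S$ is open in $W$ and smooth over $C$. Its general fiber is $\Pp^1$, since it has a section.

The scheme $W$ is the fiber over $0$ of the morphism $X\times C\to A$, $(y,c)\mapsto f(y)-f(u(c))$. So it is cut out by $d$ functions in an open neighborhood $M\subset X\times C$. Let $\mathcal K$ be their Koszul complex. Apply $R\mathcal Hom(-,\omega_M)$ to the augmentation $\mathcal K\to\Oo_S$ and take cohomology in degree $d$. This gives a map
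\[
\theta\colon\omega_S=\mathcal Ext^d_M(\Oo_S,\omega_M)\longrightarrow\omega_M|_W .
\]
It is an isomorphism at the points of $S$ over $U$, because there $\mathcal K$ resolves $\Oo_S$. Let $\nu\colon S^\nu\to S$ be the normalization and put $\Ll=\omega_M|_S$. The trace of $\nu$, the map $\theta$ and restriction give
\begin{equation}\label{eq: chain}
\nu_*\omega_{S^\nu}\longrightarrow\omega_S\longrightarrow\Ll\lhook\joinrel\longrightarrow\nu_*\nu^*\Ll .
\end{equation}
The composite is $\nu_*\Oo_{S^\nu}$-linear, since it is so generically and the target is torsion-free. It thus comes from a map $\omega_{S^\nu}\to\nu^*\Ll$, whose divisor of zeros $\Theta\ge0$ is vertical. We obtain
\[
K_{S^\nu/C}+\Theta\sim K_X|_{S^\nu}.
\]
By Lemma \ref{lem: ruled}, $S^\nu$ is a $\Pp^1$-bundle and $\Theta=0$. Hence the composite \eqref{eq: chain} is bijective.

It follows that the last arrow of \eqref{eq: chain} is bijective, so $S=S^\nu$. It also follows that $\omega_S\to\Ll$ is surjective. By Nakayama's lemma, $\theta$ is surjective at every point of $S$. The ideal of $S$ kills $\omega_S$, so it kills $\Oo_W$ at these points. In other words, $W=S$ as schemes in a neighborhood of $S$. Hence the scheme-theoretic fiber of $f$ through $x$ is a smooth curve at $x$. So $df_x$ is surjective, and $f$ is smooth at $x$.

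Since $f$ is smooth and proper, the finite part $Z\to A$ of its Stein factorization is \'etale. So $Z$ is abelian \cite[\S18]{Mum70}, and $Z=A$ by the universal property of $f$. The fibers are thus smooth connected curves of genus zero.
\end{proof}

\subsection{Structure of the Albanese morphism}

\begin{theorem}\label{thm: sep}
In Setting \ref{sec: setting sep}, the conclusions of Theorem \ref{thm: 1} hold.
\end{theorem}

\begin{proof}
For a morphism $C\to A$ from a smooth projective curve, $X_C=X\times_AC$ is a ruled surface $\Pp_C(\Vv)$. Let $F$ be a fiber, and let $D_C=-K_{X_C/C}$ be the pullback of $-K_X$. Then
\begin{equation}\label{eq: square}
D_C\text{ is nef},\qquad D_C^2=0,\qquad D_C\cdot F=2 .
\end{equation}

The sheaf $\Ee=f_*\omega_X^{-1}$ is locally free of rank $3$ and commutes with base change. So $\Ee|_C\cong\Sym^2\Vv\otimes(\det\Vv)^{-1}$ has degree zero. A line subbundle of $\Ee|_C$ of degree $m$ gives an effective divisor numerically equivalent to $D_C-mF$, so $m\le0$ by \eqref{eq: square}. Thus $\Ee^\vee$ is nef with numerically trivial determinant, and $\Ee$ is numerically flat.

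By Theorem \ref{thm: langer}, $\Ee$ has a line subbundle in $\Pic^0(A)$. It defines an effective divisor $\Gamma\equiv-K_X$ containing no fiber of $f$. So $\Gamma$ is finite of degree $2$ over $A$. Let $T$ be an irreducible component of $\Gamma$ and put $B=T^\nu$. If $T$ has degree one over $A$, then $B\cong A$. Otherwise $T=\Gamma$, so $K_X+T\equiv0$, and $B$ is abelian by Theorem \ref{thm: adj} and Corollary \ref{cor: abelian}. In both cases $B\to A$ is an isogeny of degree at most $2$, for a suitable origin of $B$.

The morphism $f_B\colon X_B=X\times_AB\to B$ has a section $\Sigma$ contained in the pullback of $\Gamma$. Hence $X_B\cong\Pp_B(\Gg)$, where $\Gg=f_{B*}\Oo(\Sigma)$ fits into an exact sequence
\[
0\to\Oo_B\to\Gg\to\Nn\to0,\qquad \Nn=\Oo_\Sigma(\Sigma)\cong\omega_{X_B/B}^{-1}|_\Sigma .
\]
For every curve $C\to B$, \eqref{eq: square} gives
\[
0\le\deg\Nn|_C=D_C\cdot\Sigma_C\le D_C\cdot\Gamma_C=D_C^2=0 .
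\]
So $\Nn\in\Pic^0(B)$, and $\Gg$ is numerically flat.

Finally, $f_{B*}\omega_{X_B/B}^{-1}\cong\Sym^2\Gg\otimes\Nn^{-1}$ has a nonzero section. This is clear if $\Nn$ is trivial. Otherwise $H^1(B,\Nn^{-1})=0$, so $\Gg\cong\Oo_B\oplus\Nn$, and $\Oo_B$ is a direct summand of $\Sym^2\Gg\otimes\Nn^{-1}$. As $\omega_{X_B/B}$ is the pullback of $\omega_X$, taking the norm gives $h^0(X,-2K_X)>0$.
\end{proof}

\section{Albanese morphisms with geometrically non-reduced fibers}\label{sec: insep}

\subsection{Setting}\label{sec: setting insep}
Let $X$ be as in {\bf (Setting $\dagger$)}, and assume that $f$ is not both surjective and separable. We will see that $f$ is surjective here too. Thus Settings \ref{sec: setting sep} and \ref{sec: setting insep} are exactly the hypotheses of Theorems \ref{thm: 1} and \ref{thm: 2}.

Let $t$ be an affine coordinate on $\Pp^1$. A prime denotes the derivative with respect to $t$, and $h$ denotes the projection from a product to $\Pp^1$. We record one computation. Let $p=2$, let $\alpha,\beta$ be invariant vector fields on an abelian variety, and let $a,b,c\in k[t]$. Since $\alpha$, $\beta$ and $\partial_t$ commute,
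\begin{equation}\label{eq: delta square}
(a\alpha+b\beta+c\,\partial_t)^2=a^2\alpha^2+b^2\beta^2+c\,(a'\alpha+b'\beta)+cc'\,\partial_t .
\end{equation}

\subsection{Structure theorem}

\begin{theorem}\label{thm: insep}
In Setting \ref{sec: setting insep}, $p=2$ and $f$ is an inseparable fibration onto $A$. There are an abelian variety $A'$ and a two-dimensional subspace $\fh\subset\Lie A'$, closed under squaring, such that $A=A'/\fh$ and the following hold.
\begin{enumerate}
\item[(i)] The scheme $X\times_AA'$ is non-reduced, and $(X\times_AA')^\nu_\red\cong A'\times\Pp^1$.
\item[(ii)] We have $X\cong(A'\times\Pp^1)/\Ff$, where $\Ff\cong h^*\Oo_{\Pp^1}(-1)$ is a smooth foliation. For $t\ne\infty$ it is generated by $\alpha+t\beta+c\,\partial_t$, where $\alpha,\beta$ is a basis of $\fh$ and $c\in k[t]$.
\item[(iii)] We have $h^0(X,-2K_X)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply \S\ref{sec: frob} to $f$, and write $Y=X_1$ and $\Hh=\Ff_1$, so that $X=Y/\Hh$. By \eqref{eq: tower} and Lemmas \ref{lem: bb} and \ref{lem: moves}, Proposition \ref{prop: split} applies to $(Y,\Delta_1)$. Hence $Y=B\times\Pp^1$ for an abelian variety $B$, and $-(p-1)\det\Hh\sim h^*\Oo(1)$. This forces $p=2$ and $\det\Hh\cong h^*\Oo(-1)$. The morphism $Y\to A_1$ factors through $B$. So the projection $\Hh\to\Lie B\otimes\Oo_Y$ is injective, and by Lemma \ref{lem: moves} its generic image is not defined over $k$.

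\medskip
We first prove (ii). We have $\Tt_Y=h^*\Vv$, where $\Vv=(\Lie B\otimes\Oo_{\Pp^1})\oplus\Tt_{\Pp^1}$. Let $r=\rank\Hh$. Since $h_*\Oo_Y=\Oo_{\Pp^1}$, the Pl\"ucker map $h^*\Oo(-1)\to h^*\bigwedge^r\Vv$ of $\Hh$ is pulled back from $\Pp^1$. As $\Hh$ is saturated, $\Hh=h^*\Hh_0$ for a subbundle $\Hh_0\subset\Vv$. This bundle has degree $-1$ and injects into a trivial bundle, so
\[
\Hh_0\cong\Oo_{\Pp^1}^{\oplus(r-1)}\oplus\Oo_{\Pp^1}(-1).
\]
Accordingly, for $t\neq\infty$ the sheaf $\Hh$ has a basis
\[
\gamma_i+\xi_i\,\partial_t\quad(1\le i<r),\qquad \delta=\alpha+t\beta+c\,\partial_t,
\]
with $\gamma_i,\alpha,\beta\in\Lie B$ and $\xi_i,c\in k[t]$. Let $\fg$ be the span of the $\gamma_i$. The generic image of $\Hh$ is spanned by $\fg$ and $\alpha+t\beta$. It is not defined over $k$, so $\alpha$ and $\beta$ are linearly independent modulo $\fg$. In particular, $\beta$ does not lie in this image. But
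\[
[\gamma_i+\xi_i\partial_t,\ \delta]=\xi_i\,\beta+(\xi_ic'-c\,\xi_i')\,\partial_t
\]
is a section of $\Hh$. Hence $\xi_i=0$ for all $i$.

Thus $\fg=H^0(Y,\Hh)$, which is closed under squaring. Put $A'=B/\fg$ and $X'=A'\times\Pp^1$. Then $Y\to X$ factors through a purely inseparable morphism $\pi\colon X'\to X$ of degree $2$. Write $X=X'/\Ff$. The images of $\alpha,\beta$ in $\Lie A'$ are linearly independent, and we denote them by the same letters. The field $\delta$ descends to $X'$ and kills $k(X)$. It defines a map $h^*\Oo(-1)\to\Tt_{X'}$, whose component $\alpha+t\beta$ vanishes nowhere, including at $t=\infty$. So the image is a subbundle, and it equals $\Ff$.

Let $\fh=k\alpha+k\beta\subset\Lie A'$. Since $\delta^2$ is a multiple of $\delta$, \eqref{eq: delta square} shows that $\alpha^2+t^2\beta^2$ vanishes modulo $\fh$. Hence $\alpha^2,\beta^2\in\fh$, so $\fh$ is closed under squaring. This proves (ii).

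\medskip
Next we identify $A$. The morphism $X'\to A'/\fh$ descends to $X$. Conversely, take any morphism from $X$ to an abelian variety. Its composite with $\pi$ factors through $A'$, and the differential kills $\alpha+t\beta$, hence $\fh$. So it factors through $A'/\fh$. Therefore $X\to A'/\fh$ is the Albanese morphism, and $A'\to A$ is purely inseparable of degree $4$.

In particular $f$ is surjective, and so it is inseparable by assumption. The sheaf $f_*\Oo_X$ consists of the local functions on $A'$ killed by $\alpha+t\beta$. So it equals $\Oo_A$, and $f$ is a fibration.

\medskip
(i) The scheme $X\times_AA'$ is irreducible, and it is finite and flat of degree $4$ over $X$. The function field of its reduction is the compositum $k(X)k(A')\subset k(X')$. This field is larger than $k(X)$, because $\delta$ does not kill $k(A')$. As $[k(X'):k(X)]=2$, it equals $k(X')$. Hence $X'=(X\times_AA')^\nu_\red$. Since $2<4$, the scheme $X\times_AA'$ is non-reduced.

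\medskip
(iii) By \eqref{eq: can}, $\pi^*(-K_X)\sim-K_{X'}+\det\Ff\sim h^*\Oo(1)$. The norm of a nonzero section is a nonzero section of $-2K_X$.
\end{proof}

\subsection{A full description of $X$}
The coefficient of $\partial_t$ is determined by the other two coefficients. We state this for an arbitrary basis of $\fh$.

\begin{theorem}\label{thm: formula}
Let $p=2$. Let $A'$ be an abelian variety, and let $\alpha,\beta$ be a basis of a two-dimensional subspace $\fh\subset\Lie A'$ closed under squaring. For linearly independent $a,b\in k[t]$ of degree at most one, put $w=ab'+a'b\in k^*$, and define $c\in k[t]$ and $\delta$ by
\begin{equation}\label{eq: formula}
w\,c\;\alpha\wedge\beta=(a\alpha+b\beta)\wedge(a^2\alpha^2+b^2\beta^2),\qquad \delta=a\alpha+b\beta+c\,\partial_t .
\end{equation}
Then $\delta$ generates a smooth foliation on $A'\times\Pp^1$ isomorphic to $h^*\Oo_{\Pp^1}(-1)$. If $A'$ and $\fh$ are those of Theorem \ref{thm: insep}, then $\Ff$ is one of these foliations.
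\end{theorem}

\begin{proof}
Put $v=a\alpha+b\beta$ and $q=a^2\alpha^2+b^2\beta^2$. Then $v\wedge v'=w\,\alpha\wedge\beta$, and \eqref{eq: delta square} reads
\[
\delta^2=q+cv'+cc'\partial_t .
\]

After a change of basis of $\fh$, the generator in Theorem \ref{thm: insep}(ii) has the form $\delta=v+c\,\partial_t$, with $a,b$ as in the statement and some $c\in k[t]$. Since $\delta^2$ is a multiple of $\delta$, we have $v\wedge(q+cv')=0$. This is \eqref{eq: formula}.

Conversely, \eqref{eq: formula} gives $q+cv'=\lambda v$ for some $\lambda\in k(t)$. Differentiating and using $q'=v''=0$, we get $c'v'=\lambda'v+\lambda v'$. So $\lambda=c'$ and $\delta^2=c'\delta$. As $\deg c\le3$, the field $\delta$ defines a map $h^*\Oo(-1)\to\Tt_{A'\times\Pp^1}$. This map vanishes nowhere, because $a$ and $b$ have no common zero as sections of $\Oo_{\Pp^1}(1)$.
\end{proof}

\begin{remark}
Squaring is a semilinear endomorphism of $\fh$, so it has one of four normal forms. For these, \eqref{eq: formula} gives the following.
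\[
\begin{array}{c|cccc}
 & \text{(I)} & \text{(II)} & \text{(III)} & \text{(IV)}\\ \hline
(\alpha^2,\beta^2) & (0,0) & (\alpha,\beta) & (\alpha,0) & (\beta,0)\\
w\,c & 0 & ab(a+b) & a^2b & a^3
\end{array}
\]
The list in \cite[\S5.3]{GLZ25} follows by scaling $\delta$ and naming the roots of the linear factors.
\begin{itemize}
\item In (I), every basis is a normal form, and we may take $a=1$, $b=t$.
\item The cases (II-i) to (II-iv) are: $a$ is constant; $b$ is constant; $a+b$ is constant; none of the three is constant.
\item The cases (III-i) to (III-iii) are: $b$ is constant; $a$ is constant; neither is constant.
\item The cases (IV-i) and (IV-ii) are $a\in k$ and $a\in kt$. Any other $a$ falls under (IV-iii) if $b$ is constant, and under (IV-iv) if not.
\end{itemize}
In (III-iii), where $a=(t_1+t_2)(t-t_2)$ and $b=(t-t_1)/s$, the formula gives $c=(t-t_1)(t-t_2)^2$. The two exponents are interchanged in the list as printed there.
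\end{remark}

\end{document}
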